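\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IF}{\mathbb F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\hS}{\widehat\Sigma}

\title{Lagrangian cobordisms in surfaces with arbitrary stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lagrangian cobordism group of a Liouville surface, and the Grothendieck group of its derived partially wrapped Fukaya category, for every closed stop. This includes the case in which only closed exact curves are allowed. For finite stops Bosshard proved that both groups are relative homology. We determine exactly when the two groups agree. In general the first maps onto the second with a kernel of infinite rank. The reason is that a connected cobordism is a cylinder as soon as one of its ends bounds a planar region whose holes are entirely stopped.
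\end{abstract}
\maketitle

\section{Introduction}
This paper computes the Lagrangian cobordism groups of Liouville surfaces with no restriction on the stop, and decides when they agree with the Grothendieck group of the Fukaya category.

Biran and Cornea \cite{BC,BC2} showed that a Lagrangian cobordism expresses one of its ends as an iterated cone of the others. Bosshard \cite[Theorems 1.1 and 4.5]{Bo} proved this in the derived partially wrapped Fukaya category $D\cW_\ff(W)$ of any stopped Liouville manifold. Hence there is a surjection
$$\Theta:\Omega_\ff(W)\to K_0(D\cW_\ff(W))$$
from the Lagrangian cobordism group. For a surface $\Sigma$ and a \emph{finite} stop he showed that $\Theta$ is an isomorphism and that both groups equal $H_1(\Sigma,\partial\Sigma\setminus\ff)$ \cite[Theorems 1.2 and 5.3]{Bo}. Stops that contain whole boundary circles are left open in \cite[Remark 5.4]{Bo}. They are also outside the scope of the later computation for Weinstein pairs \cite{Bo2}. Among them is $\ff=\partial\Sigma$, which gives the Fukaya category of closed exact curves.

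Let $\Sigma$ be a connected Liouville domain of dimension two, of genus $g$ and with $b$ boundary circles. Let $\ff\subset\partial\Sigma$ be any closed set and put $U=\partial\Sigma\setminus\ff$. A \emph{curve} is a connected embedded exact conical Lagrangian that avoids $\ff$, that is, an exact closed curve or an arc with ends in $U$. As in \cite{Bo2}, curves and cobordisms are oriented. Fukaya categories are $\IZ/2$-graded with coefficients in $\IF_2$, and $D$ denotes the triangulated envelope. We write $\Omega=\Omega_\ff(\Sigma)$ and $K_0=K_0(D\cW_\ff(\Sigma))$.

Curves have two kinds of invariants. The first is a class $h(L)$ in
$$H=\begin{cases}H_1(\Sigma,U)&\text{if }U\neq\emptyset,\\ H_1(S\Sigma)\cong H_1(\Sigma)\oplus\IZ&\text{if }U=\emptyset.\end{cases}$$
Here $S\Sigma$ is the unit tangent bundle, to which closed curves are lifted by their tangent vectors.

For the second, call a boundary circle \emph{sealed} if it is contained in $\ff$. Call a closed curve \emph{trapped} if it cuts off a planar subsurface whose other boundary components are all sealed circles, and \emph{peripheral} if it is isotopic to a sealed circle. Let $\cP\subset\cT$ be the sets of unoriented isotopy classes of peripheral and of trapped curves, and fix an orientation on each class. For $c\in\cT$ put $m_c(L)=1$ if $L$ is isotopic to $c$, $m_c(L)=-1$ if it is isotopic to the reverse of $c$, and $m_c(L)=0$ otherwise.

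\begin{thm}\label{thmA}
A linear combination of curves vanishes in $\Omega$ if and only if $h$ and all $m_c$, $c\in\cT$, vanish on it. Moreover,
$$\Omega\cong\Omega^0\oplus\bigoplus_{c\in\cT}\IZ,\qquad
\Omega^0\cong\begin{cases}H_1(\Sigma,U)&U\neq\emptyset,\\ 0&U=\emptyset,\ g=0,\\ H_1(\Sigma)&U=\emptyset,\ g=1,\\ H_1(S\Sigma)&U=\emptyset,\ g\geq2.\end{cases}$$
\end{thm}

\begin{thm}\label{thmB}
A linear combination of curves vanishes in $K_0$ if and only if $h$ and all $m_c$, $c\in\cP$, vanish on it. Moreover,
$$K_0\cong G\oplus\bigoplus_{c\in\cP}\IZ,$$
where $G\cong H$ with the following exceptions, all for $U=\emptyset$: $G=0$ if $g=0$ and $b\le3$; $G\cong\IZ^3$ if $g=0$ and $b=4$; and $G\cong H_1(\Sigma)$ if $g=1$ and $b\le2$.
\end{thm}

\begin{cor}\label{corC}
Let $s$ be the number of sealed circles. The map $\Theta$ is an isomorphism if and only if $s\le1$, or $s=b=2$, or $\Sigma$ is a pair of pants and $s=3$. Its kernel is $\IZ$ for a pair of pants with $s=2$, and is free of infinite rank in all other cases.
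\end{cor}

For example, on the sphere with four sealed holes, $\Omega$ is freely generated by all isotopy classes of curves, whereas $K_0\cong\IZ^7$. The new invariants come from the following rigidity theorem. It also shows that there are cone decompositions which no cobordism induces.

\begin{thm}\label{thmD}
A connected cobordism with a trapped end is a cylinder. Its two ends are isotopic closed curves with opposite orientations.
\end{thm}

For $U\neq\emptyset$ we also treat the graded and the unoriented theory (Theorem \ref{thm:branes}). In the unoriented theory $\Theta$ is an isomorphism for every such stop. We do not treat these two variants for $U=\emptyset$.

\subsection{Strategy of the proofs}
For Theorem \ref{thmD} we fill in the sealed holes, so that the trapped end bounds a holomorphic disk of Maslov index two. This disk propagates over the whole cobordism. It follows that all ends become contractible, and a self-intersection count then shows that the Euler characteristic is zero.

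Theorem \ref{thmA} also requires that no other curves are rigid. A curve that cuts off a region of positive genus with only sealed holes meets every curve an even number of times, so surgery at a single intersection point does not apply to it. For such curves we glue two immersed surgery traces into an embedded cobordism with four ends. In $K_0$ a similar relation holds for trapped curves as well, because it comes from embedded cobordisms in double coverings.

\subsection{Relation to other work}
Bosshard \cite{Bo2} proved that $\Omega_\ff(W)$ is middle-dimensional relative homology when $W$ is Weinstein and $\ff$ is a Weinstein hypersurface. For surfaces this again means a finite stop. He deduced that $\Theta$ can fail to be injective for flexible Weinstein manifolds, where its kernel is finitely generated. Our treatment of arcs follows the ideas of \cite{HKK,Bo}.

For closed surfaces, Haug \cite{Hau} treated the torus and Abouzaid \cite{Abo} computed $K_0$ in higher genus; see also \cite{AB}. Perrier \cite{Per} and Rathel-Fournier \cite{RF} compared this group with unobstructed \emph{immersed} cobordisms, and \cite{RF} asks whether embedded cobordisms suffice there. Corollary \ref{corC} settles the analogous question for exact curves in open surfaces. The use of Dehn twist generators and of winding numbers goes back to \cite{Abo}. The idea that cobordisms preserve counts of index two disks is due to Chekanov \cite{Che}.

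\subsection{Structure of the text}
Section \ref{sec2} fixes definitions and Section \ref{sec3} constructs cobordisms. Theorems \ref{thmD}, \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. Section \ref{sec7} discusses other brane structures.

\section{Some Constructions in Liouville Surfaces}\label{sec2}
Let $\hS$ be the completion of $\Sigma$. On its cylindrical ends the Liouville form is $\lambda=r\,d\theta$. Put $\Sigma_R=\{r\le R\}$ and give $\IC$ the form $\lambda_\IC=\frac12(x\,dy-y\,dx)$.

\subsection{Changing periods}
\begin{lem}\label{lem:flux}
For every $\eta\in H^1(\Sigma;\IR)$ there is a symplectomorphism $\psi$ of $\hS$, isotopic to the identity and preserving each radial ray at infinity, such that $\psi^*\lambda-\lambda$ represents $\eta$.

An embedded circle is isotopic to an exact one if and only if it is non-zero in $H_1(\Sigma)$. Isotopic exact circles are isotopic through exact circles.
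\end{lem}
\begin{proof}
Represent $\eta$ by a closed form which is a constant multiple of $d\theta$ on each end. Its symplectic dual is a constant multiple of $\partial_r$ there, so it has a complete flow $\psi_t$. This flow changes the periods of $\lambda$ by $t\eta$, which proves the first claim.

A null-homologous embedded circle is not exact, by Stokes' theorem. For any other circle take $\eta$ equal to $1$ on it. A unique $\psi_t$ makes the circle exact. Applying this at each time of an isotopy gives the last claim.
\end{proof}

\subsection{Cobordisms}
\begin{defi}\label{def:cob}
A \emph{cobordism} is a properly embedded oriented exact Lagrangian surface $V\subset\IC\times\hS$ such that, for some $R$,
\begin{itemize}
\item over $\{r\ge R\}$ it is invariant under the Liouville flow of $\lambda_\IC+\lambda$, and its $\theta$-coordinate lies in $U$;
\item outside a compact set, $V\cap(\IC\times\Sigma_R)$ consists of finitely many products $\gamma_j\times(L_j\cap\Sigma_R)$, with distinct radial rays $\gamma_j\subset\IC$ and exact conical $L_j$.
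\end{itemize}
The components of the $L_j$, oriented as the boundary of $V$, are the \emph{ends} of $V$. The group $\Omega$ is generated by all curves, with the relations that the sum of the ends of each cobordism is zero.
\end{defi}

This is the definition of \cite{Bo,Bo2} with the ends kept as honest products. As noted there, one passes between the two versions by conicalizing the products. Each component of a cobordism is a cobordism.

\begin{lem}\label{lem:h}
The class $h$ defines a homomorphism $\Omega\to H$.
\end{lem}
\begin{proof}
Truncate $V$ and project it to $\Sigma$. This shows that the ends add up to zero in $H_1(\Sigma,U)$. Suppose $U=\emptyset$ and trivialize $T\Sigma$. Then $h(L)$ is determined by the homology class and the winding number of $L$. The Maslov class of $V$ vanishes on $\partial V$, and on each end it is twice the winding number.
\end{proof}

The next lemma lets us ignore exactness and conicality in our constructions.

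\begin{lem}\label{lem:fix}
Let $V\subset\IC\times\hS$ be a properly embedded oriented Lagrangian surface which, outside a compact subset of $\IC$, is a finite union of products of radial rays with embedded circles and arcs. Suppose that
\begin{itemize}
\item for large $r$ it is a finite union of strips $\mu_k\times\{\theta=\theta_k\}$, with embedded lines $\mu_k\subset\IC$ and distinct points $\theta_k\in U$;
\item the map $H_1(V;\IR)\to H_1(\Sigma;\IR)$ is injective.
\end{itemize}
Then there is a cobordism diffeomorphic to $V$ whose ends are isotopic to those of $V$.
\end{lem}
\begin{proof}
By injectivity, the class of $(\lambda_\IC+\lambda)|_V$ is pulled back from $\Sigma$. So we can make $V$ exact by a map $\mathrm{id}\times\psi$ from Lemma \ref{lem:flux}. This preserves the strips for large $r$, say for $r\geq r_0$.

Extend a primitive of $\lambda_\IC|_{\mu_k}$ to a function $F$ on $\IC$ which depends only on $\arg z$ at infinity and is constant near each end of $\mu_k$. For $R\gg r_0$ choose $\chi:[r_0,R]\to\IR$ which vanishes near $r_0$ and satisfies
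$$\chi(R)=0,\qquad|\chi'|\le1/R,\qquad \chi'=-1/R\text{ near }R.$$
Apply the time-one map of the Hamiltonian $\chi(r)F(z)$ to the $k$-th strip. It preserves $r$ and changes $\theta$ by $\chi'(r)F(z)$. For large $R$ the strips therefore stay disjoint and over $U$, and the ends remain products. At $r=R$ the new strip is $\{(z,\theta_k-F(z)/R):z\in\mu_k\}$, which is Legendrian for $\lambda_\IC+R\,d\theta$. A Hamiltonian deformation near $r=R$ makes the surface tangent to the Liouville flow there \cite[Lemma 2.3]{Bo}. Now extend it by this flow.
\end{proof}

\section{Examples of Cobordisms}\label{sec3}
We use two relations from \cite[Section 3.5]{Bo}.
\begin{itemize}
\item[(R1)] Isotopic curves are equal in $\Omega$, and reversing the orientation changes the sign.
\item[(R2)] A \emph{trivial} arc, one that can be isotoped into $U$, is zero.
\end{itemize}
For closed curves, (R1) uses Lemma \ref{lem:flux}. Thus every homologically non-trivial embedded circle has a well-defined class in $\Omega$.

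\subsection{Surgery}\label{sec:surgery}
We need an explicit model of the trace of a surgery; compare \cite{Pol,BC,MW}. Let $L_+$ and $L_-$ meet transversely at $p$, labelled so that $L_+\cdot L_-=+1$ at $p$. Choose Darboux coordinates $(u,v)$ at $p$ in which $L_\pm=\{v=\pm u\}$, both oriented upwards.

Fix a small $\epsilon>0$. Let $\sigma\subset[\epsilon,\infty)\times[-1,1]$ be a U-shaped smooth curve in the $(t,s)$-plane which turns at $(\epsilon,0)$ and agrees with the lines $s=\pm1$ for $t\ge2\epsilon$. Let $\kappa(x)$ be smooth, zero for $x\ge0$, with $\kappa'<0$ for $x<0$ and $\kappa'=-1$ for $x\le-1$. Put $f=\kappa(x)+u^2/2$ and consider
\begin{equation}\label{eq:model}
\big\{(x+is\kappa'(x),\,u,\,su)\ :\ (f(x,u),s)\in\sigma\big\}.
\end{equation}
This surface is embedded because $df\neq0$ where $f\ge\epsilon$. It is Lagrangian because $y\,dx+v\,du=s\,df$ on it and $(f,s)$ lies on a curve. Where $f\ge2\epsilon$ it equals
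$$(\mu_+\times L_+)\cup(\mu_-\times L_-),\qquad\mu_\pm=\{y=\pm\kappa'(x)\},$$
and we extend it by this formula outside the chart.

We call the result the \emph{trace}. Over $x\ge0$ it is the product of a ray with the oriented resolution $L_+\#_pL_-$. Near $p$ this resolution has a left strand $u<0$ and a right strand $u>0$. Note that $\mu_-$ lies above $\mu_+$ for $x<0$. We bend the horizontal ends into radial rays without further mention.

If $p$ is the only intersection point, the trace is embedded and Lemma \ref{lem:fix} applies. We recover two more relations from \cite{Bo}.
\begin{itemize}
\item[(R3)] If two curves meet transversely in exactly one point, their sum equals the sum of the components of their oriented resolution.
\item[(R4)] Let $\delta$ be an embedded path from an interior point of an arc $L$ to $U$, otherwise disjoint from $L$. Then $L=L'+L''$, where $L'$ and $L''$ each follow one half of $L$ and then $\delta$.
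\end{itemize}
To get (R4), slide the new ends of $L'$ and $L''$ past each other and use (R3) and (R2). We call $L$ the \emph{boundary connected sum} of $L'$ and $L''$.

\subsection{A cobordism with four ends}
\begin{prop}\label{prop:exchange}
Let $c$ be a separating closed curve with sides $S$ and $S'$, where $S$ has positive genus.
\begin{enumerate}
\item If $S'$ has positive genus, then $c$ is a combination of non-separating closed curves in $\Omega$.
\item If $S'$ meets $U$, then $c$ is a combination of arcs in $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $d$ meeting $c$ transversely in two points $p,q$, such that the arc $d\cap S$ does not separate $S$. In case (1), let $d$ be a circle such that $d\cap S'$ does not separate $S'$. In case (2), let $d$ be an arc with both ends in $U\cap S'$. Orient $c$ with $S$ on its left, and $d$ so that it leaves $S$ at $p$.

In the chart at $p$ we have $d=L_+$ and $c=L_-$. The west and south quadrants lie in $S$, and the north and east quadrants lie in $S'$. The resolution $\Gamma=c\#_pd$ has a single double point $q$. Its left strand $\beta$ comes from $q$ along $d$ and returns to $q$ along $c$. The gap between the two strands connects south to north.

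\emph{A second decomposition of $\Gamma$.} We choose an embedded path $\delta$ whose interior avoids $\Gamma$. It leaves $\beta$ into the west quadrant, travels through $S\setminus d$ to the south quadrant, and passes through the gap to the north.
\begin{itemize}
\item In case (1), it continues through $S'\setminus d$ to the east quadrant and ends on the right strand. Put $\tau=\emptyset$.
\item In case (2), it runs alongside $d$ towards $U$ and ends on a small trivial arc $\tau$. Orient $\tau$ so that $\delta$ arrives from its right.
\end{itemize}
In both cases $\delta$ leaves one strand of $\Gamma\cup\tau$ to the left and reaches another from the right. So a thin disk around $\delta$ meets $\Gamma\cup\tau$ in two parallel strands, and now $\beta$ is the \emph{right} one.

Choose this disk so that its three regions have the same areas as in a small chart of the model \eqref{eq:model}. By Moser's argument it has Darboux coordinates in which the two strands are the resolved strands of the model. Undoing the resolution gives
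$$\Gamma\cup\tau=K_+\#_{p'}K_-.$$
Here $K_+$ and $K_-$ are two distinct circles in case (1) and two distinct arcs in case (2). The outgoing part of $\beta$, and with it the $c$-branch at $q$, belongs to $K_+$. The incoming part, and with it the $d$-branch at $q$, belongs to $K_-$. So $K_\pm$ are embedded and meet exactly in $p'$ and $q$.

\emph{Gluing.} Over $x\le0$ take the trace of $c\#_pd$, together with $\mu_+\times\tau$. Over $x\ge0$ take the trace of $K_+\#_{p'}K_-$, rotated by $z\mapsto-z$. They fit together to form an immersed oriented Lagrangian surface $V$. Its only double point is $(0,q)$.

Near this point, $V$ is the union of $\{y=\nu(x)\}\times c$ and $\{y=-\nu(x)\}\times d$, where $\nu\geq0$ vanishes only at $0$. Indeed, on the left the $c$-branch belongs to $L_-$, which lies above. On the right it belongs to $K_+$, which lies above after the rotation.

Take a Hamiltonian vector field which is supported in a small ball around $(0,q)$ and equals $\partial_y$ near the centre. Move only the first sheet by its flow, for a short time. Near the centre the two sheets now have disjoint projections to $\IC$. In the rest of the ball they were a positive distance apart. So $V$ has become embedded.

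\emph{Exactness.} In case (2), $V$ is homotopy equivalent to $c$, which is non-zero in $H_1(\Sigma)$.

In case (1), $V$ is a sphere with four holes, and $c,d,K_+$ is a basis of $H_1(V)$. Since $c$ separates, $d\cdot c=-1$ at $q$. Hence $K_+\cdot K_-=2$, and $K_\pm$ are non-separating. From $K_++K_-=c+d$ in homology we get $K_+\cdot d=2$. As $c$ is non-zero and pairs trivially with $H_1(\Sigma)$, the classes $c,d,K_+$ are linearly independent.

In both cases Lemma \ref{lem:fix} applies and gives $c+d=K_++K_-$ in $\Omega$.
\end{proof}

\section{Holomorphic Disks and Cobordisms}\label{sec4}
\begin{proof}[Proof of Theorem \ref{thmD}]
Let $V$ be a connected cobordism with a trapped end $c$. Let $S$ be a planar side of $c$ containing only sealed circles.

\emph{Step 1: filling.} With $R$ as in Definition \ref{def:cob}, $V$ has no points over the part $\{r\ge R\}$ of a sealed end. For each circle in $S$, replace this part by a symplectic disk. Call the new surface $X$, and let $Q\subset X$ be the union of the added disks. Since $c\ne0$ in $H_1(\Sigma)$, the surface $X$ still has a cylindrical end. In particular $\pi_2(X)=0$.

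Now $V\subset\IC\times X$ is Lagrangian, and $c$ bounds a disk in $X$, of area $a$ say. Since $V$ is exact in $\IC\times\hS$, every disk of positive area with boundary on $V$ meets $\IC\times Q$.

\emph{Step 2: confinement.} Let $j$ be a compatible complex structure on $X$ which is invariant under the Liouville flow at infinity, and put $J_0=i\oplus j$. The associated metric is flat and conical at infinity. Outside a compact set, $V$ consists of products $\gamma_j\times L_j$ and of part of a cone over a compact piece of a Legendrian. So the metric is complete, with bounded curvature and injectivity radius bounded below. Also, $V$ has bounded second fundamental form and a tubular neighbourhood of uniform width.

The monotonicity lemma \cite[Section 4]{Sik} now gives a constant $C$ with the following property. For every compatible $J$ uniformly close to $J_0$, each $J$-holomorphic disk with boundary on $V$ and area at most $a$ has diameter at most $C$. From now on, ``disk'' means a non-constant disk of this kind. By Step 1, all disks lie in $\IC\times X_0$ for a fixed compact set $X_0\subset X$.

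Choose $\rho$ such that $V\cap(\IC\times X_0)$ consists of the product ends over $|z|\ge\rho$. Let $N$ be the product of $\{|z|<\rho+1\}$ with a relatively compact open neighbourhood of $X_0$. We take $J=J_0$ outside $N$.

A disk that misses $N$ projects to a holomorphic map to $\IC$ with boundary on a ray. This map is constant. So the disk is a branched covering, of some degree $k\geq1$, of a disk in $X$ bounded by an end of $V$. Its Maslov index is $2k$. For $k=1$ it is regular, because the linearized operator splits into operators on line bundles of Maslov indices $0$ and $2$. We call these disks \emph{vertical}.

\emph{Step 3: disks of index two.} Choose $J$ generic in $N$, so that all simple disks meeting $N$ are regular. Up to reparametrization, those of Maslov index $\mu$ form a manifold of dimension $\mu-1$. So $\mu\geq1$. Since $V$ is oriented, $\mu$ is even. Therefore every simple disk has $\mu\ge2$.

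By Lazzarini's theorem \cite{Laz}, any disk can be cut into finitely many pieces, each of which covers a simple disk. Its relative homology class is the sum of the classes of these simple disks, weighted by the covering degrees. Hence all disks have $\mu\ge2$, and those with $\mu=2$ are simple.

Let $\mathcal M$ be the space of disks of index $2$ and area $a$ with one boundary marked point, modulo reparametrization. It is a smooth surface. The evaluation map $\mathrm{ev}:\mathcal M\to V$ is proper. Indeed, the diameter bound allows us to apply Gromov compactness, there are no holomorphic spheres, and a limit with two non-constant disks would have index at least $4$.

\emph{Step 4: the degree.} As $V$ is connected, $\mathrm{ev}$ has a degree modulo $2$. Take a point on the end $c$ with $|z|>\rho+1+C$. All disks through it are vertical. Exactly one of them has index $2$, it has area $a$, and $\mathrm{ev}$ is a local diffeomorphism there. So the degree is $1$ and $\mathrm{ev}$ is surjective.

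It follows that $V\subset\IC\times X_0$. Thus, outside a compact set, $V$ consists of half-cylinders over closed curves. Far out on each of them there is a vertical disk. So every end of $V$ bounds a disk in $X$.

\emph{Step 5: the Euler characteristic.} Let $\xi$ be a vector field on $V$ with non-degenerate zeros which equals the outward unit radial field on the ends. Push $V$ slightly in the direction $J_0\xi$ to obtain $V'$. The intersection points of $V$ and $V'$ are the zeros of $\xi$, and $V\cdot V'=\pm\chi(V)$.

The ends of $V'$ lie over half-lines disjoint from the rays $\gamma_j$. Truncate both surfaces far out, and cap each end by a disk in a fibre $\{z\}\times X$. The caps create no new intersections. We obtain two compact $2$-cycles in $\IC\times X$ with intersection number $\pm\chi(V)$. They can be separated by a translation in $\IC$, so $\chi(V)=0$.

Hence $V$ is a cylinder. Its projection to $\hS$ is a homotopy from one end to the reverse of the other. Homotopic non-contractible embedded circles in a surface are isotopic, which finishes the proof.
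\end{proof}

\section{Cobordism Groups}\label{sec5}
By Theorem \ref{thmD}, each $m_c$ is a homomorphism on $\Omega$. Therefore
$$\Omega=\Omega^0\oplus\bigoplus_{c\in\cT}\IZ c,$$
where $\Omega^0$ is generated by the curves that are not trapped. In view of Lemma \ref{lem:h}, Theorem \ref{thmA} follows from the next two propositions.

\subsection{Surfaces with arcs}
\begin{prop}\label{prop:arcs}
If $U\neq\emptyset$, then $h:\Omega^0\to H_1(\Sigma,U)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $c$ be a closed curve which is not trapped. If $c$ is non-separating, or if both of its sides meet $U$, then some arc $d$ meets it once, and $c=c\#d-d$ by (R3). Otherwise one side of $c$ contains only sealed circles. This side has positive genus, so Proposition \ref{prop:exchange}(2) applies. Thus arcs generate $\Omega^0$.

Fix an interval $I\subset U$. Choose disjoint arcs $a_1,\dots,a_{2g+b-1}$ with ends in $I$ that form a basis of $H_1(\Sigma,I)$ and cut $\Sigma$ into one disk and $b-1$ annuli, one annulus around each circle not containing $I$. Define $\iota:H_1(\Sigma,I)\to\Omega^0$ by sending each basis element to the arc $a_i$.

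We claim that every arc $L$ with ends in $I$ equals $\iota$ of its homology class. Suppose $L$ meets some $a_i$. Apply (R4) along the initial segment of $a_i$ up to its first point on $L$. The two new arcs have fewer intersections with $\bigcup a_i$. Suppose instead that $L$ misses all $a_i$. Then it cuts off a disk whose other sides are arcs $a_i$ and subintervals of $I$. So $L$ is trivial or an iterated boundary connected sum of copies of the $a_i$. All these relations also hold in $H_1(\Sigma,I)$, and the claim follows by induction.

For each component $U_k$ of $U$ not containing $I$, choose an arc $d_k$ from $I$ to $U_k$. By (R4), any arc is a sum of two arcs that each have an end in $I$. Modulo the image of $\iota$, an arc from $I$ to $U_k$ can be made disjoint from $d_k$, by cutting it along initial segments of $d_k$. Its boundary connected sum with the reverse of $d_k$ at $U_k$ then has both ends in $I$. So $\Omega^0$ is generated by the image of $\iota$ and the $d_k$. The exact sequence of the pair $(\Sigma,U)$ shows that $h$ is onto.

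Suppose that $h(\iota(\alpha)+\sum n_kd_k)=0$. The boundary map to $H_0(U)$ gives $n_k=0$ for all $k$. Then $\alpha\in H_1(\Sigma,I)\cong H_1(\Sigma)$ is a combination of boundary circles $P$ contained in $U$. Represent $P$ by an arc that runs from $I$ to $P$, goes once around it and returns. If $I\subset P$, this arc is trivial. Otherwise (R4) cuts it into two arcs which are isotopic up to reversal. So $\iota(\alpha)=0$.
\end{proof}

\subsection{Closed curves only}
Let $z\in H_1(S\Sigma)$ be the class of a fibre. By the Poincar\'e--Hopf theorem, the tangent lift of the boundary of a subsurface $F$ satisfies
\begin{equation}\label{eq:PH}
h(\partial F)=\chi(F)\,z.
\end{equation}
We use the following result \cite[Proposition 2.10]{LP}. For $g\ge1$, the mapping class group of $\Sigma$ relative to $\partial\Sigma$ is generated by boundary twists and by Dehn twists along non-separating circles $a_1,\dots,a_n$, any two of which meet at most once. Here $n=b+1$ if $g=1$, and $n=2g+b$ if $g\ge2$.

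\begin{prop}\label{prop:closed}
Let $U=\emptyset$. If $g=0$, then $\Omega^0=0$. Otherwise $\Omega^0$ is free on $a_1,\dots,a_n$, and $h$ identifies it with $H_1(\Sigma)$ if $g=1$ and with $H_1(S\Sigma)$ if $g\ge2$.
\end{prop}
\begin{proof}
For $g=0$ every curve is trapped. Let $g\geq 1$. A separating curve which is not trapped has positive genus on both sides. By Proposition \ref{prop:exchange}(1), non-separating curves generate $\Omega^0$.

Let $A$ be the abstract group generated by non-separating oriented circles subject to (R1) and (R3). It surjects onto $\Omega^0$, and the mapping class group acts on it. The twist along $a_i$ and its inverse send $a_j$ to $a_j$ or to $a_j\pm a_i$ in $A$. So the span of the $a_j$ is invariant. The action on unoriented non-separating circles is transitive, so the $a_j$ generate $A$, and hence $\Omega^0$.

Non-separating circles generate $H_1(\Sigma)$, which is $\IZ^n$ for $g=1$. For $g\ge2$, three of them bound a pair of pants. By \eqref{eq:PH} they then generate $H_1(S\Sigma)\cong\IZ^n$. A surjection from an abelian group with $n$ generators onto $\IZ^n$ is an isomorphism.
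\end{proof}

\section{Grothendieck Groups}\label{sec6}
We refer to \cite{GPS} for partially wrapped Fukaya categories and for the stop removal functors $\cW_\ff\to\cW_{\ff_0}$, where $\ff_0\subset\ff$. Let $G\subset K_0$ be generated by the curves that are not peripheral.

\subsection{Invariants}
\begin{lem}\label{lem:K0h}
The class $h$ defines a homomorphism $K_0\to H$.
\end{lem}
\begin{proof}
\emph{Homology.} Let $\ff_0\subset\ff$ be finite. Let $K$ be a closed curve, or an arc whose ends lie just before points of $\ff_0$. In $\cW_{\ff_0}(\Sigma)$ the group $HW(K,L)$ is finite-dimensional. Its Euler characteristic is, up to a fixed sign, the intersection number of $L$ with $K$, once the ends of $K$ are moved onto $\ff_0$. Such $K$ span $H_1(\Sigma,\ff_0)$. By Lefschetz duality, the class of a curve in $H_1(\Sigma,\partial\Sigma\setminus\ff_0)$ is therefore well defined on $K_0$.

These groups together detect $H_1(\Sigma,U)$. Given a class, choose $\ff_0$ so that it meets every circle that meets $\ff$ and separates the finitely many components of $U$ on which the class has boundary. This proves the lemma for $U\neq\emptyset$.

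\emph{Winding number.} Let $U=\emptyset$. We may assume $\chi(\Sigma)<0$, since otherwise there is at most one curve up to isotopy and reversal. For closed surfaces the statement is due to Abouzaid \cite{Abo}; we give a direct argument.

For a finite-dimensional acyclic $\IZ/2$-graded complex $(C,\partial)$ put
$$\varrho(C)=\operatorname{rk}(\partial|_{C^{\mathrm{even}}})-\operatorname{rk}(\partial|_{C^{\mathrm{odd}}}).$$
This number changes sign under the shift. It is additive in short exact sequences of acyclic complexes, because the cycles then form a short exact sequence.

Cut $\Sigma$ along disjoint arcs into hexagons $\Delta$, each with three sides on arcs and three on $\partial\Sigma$. Orient and number the arc sides $e_1,e_2,e_3$ following $\partial\Delta$. The Reeb chords between them form an exact triangle in $D\cW_\emptyset(\Sigma)$ \cite[Section 3.3]{HKK}. In a minimal model this is an acyclic twisted complex $T_\Delta$ on $e_1\oplus e_2\oplus e_3$ with triangular differential. For a twisted complex $E$ of closed curves put
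$$\varrho(E)=\sum_\Delta\varrho(\hom(T_\Delta,E)).$$
This is additive under cones. If $E$ is a zero object, each $\hom(e_i,E)$ is acyclic, and $\varrho(E)$ is the sum of their invariants. That sum is zero, since each arc occurs twice with opposite orientations. So $\varrho$ is a homomorphism on $K_0$.

Put a closed curve $L$ in minimal position with the arcs. Floer operations respect the splitting of morphism spaces by homotopy classes of paths, and we take the minimal model to respect it too. So $\hom(T_\Delta,L)$ is a sum of two-dimensional acyclic complexes, one for each segment of $L\cap\Delta$. Consider a segment from $e_i$ to $e_j$. The parity of each generator records whether $L$ enters or leaves $\Delta$ there, and the direction of the differential is fixed by the order of $i$ and $j$. Up to one overall sign, the segment therefore contributes
$$\operatorname{sign}(j-i)=(j-i)-w_{ij},$$
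where $w_{13}=1$, $w_{31}=-1$ and all other $w_{ij}$ vanish.

The sum of the terms $j-i$ is a linear combination of the intersection numbers of $L$ with the arcs. Now draw each $\Delta$ with $e_1,e_3$ horizontal at the bottom and $e_2$ horizontal at the top. The horizontal line fields glue to a line field on $\Sigma$. Up to sign, the sum of the $w_{ij}$ is the number of half-turns of $L$ relative to it. So $\varrho(L)$ is a linear function of $h(L)$ that takes the value $\pm2$ on $z$. Together with the class in $H_1(\Sigma)$, it determines $h(L)$.
\end{proof}

\begin{lem}\label{lem:split}
$K_0=G\oplus\bigoplus_{c\in\cP}\IZ c$, and each $c\in\cP$ has infinite order.
\end{lem}
\begin{proof}
A peripheral curve $c$ can be isotoped off any curve $L$ that is not parallel to it. Then $HW(c,L)=HW(L,c)=0$. For arcs this is clear. For closed curves, the Floer homology of non-isotopic non-contractible circles has rank equal to their geometric intersection number \cite{dSRS}.

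So $c$ generates an orthogonal summand of the category. This summand does not depend on the stop. For $\ff=\partial\Sigma$ the class $h(c)$ has infinite order, so Lemma \ref{lem:K0h} finishes the proof.
\end{proof}

It remains to show that $h$ is injective on $G$, and to find its image.

\subsection{Relations from coverings}
Let $\pi:\widetilde\Sigma\to\Sigma$ be a finite covering, with the pulled back Liouville form and stop. Floer data, holomorphic polygons and cofinal wrappings lift. So taking preimages defines an $A_\infty$-functor; compare \cite[Section 8b]{Sei}. Let $\pi_*$ be the restriction of modules along this functor. It is exact and compatible with composition of coverings. We identify objects with their Yoneda modules.

If $\pi$ maps $\widetilde L$ diffeomorphically onto a curve $L$, then $\pi_*\widetilde L\cong L$. Indeed, the module map
$$\hom(K,L)\to\hom(\pi^{-1}K,\pi^{-1}L)\to\hom(\pi^{-1}K,\widetilde L)$$
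is bijective on Floer generators for every wrapping of $K$.

Suppose that an immersed circle or arc $\Gamma$ has an embedded exact lift $\widetilde\Gamma$ to a finite covering. Put $M_\Gamma=\pi_*\widetilde\Gamma$. For circles, this module depends only on the homotopy class of $\Gamma$. To see this, note that two choices lift to homotopic, hence isotopic, exact circles in a component of the fibre product of the two coverings.

\begin{lem}\label{lem:cover}
Let $c$ be a closed curve and let $d$ be a curve meeting it transversely in exactly two points $p,q$. Let $\ell$ be a loop of $\Gamma=c\#_pd$ based at $q$. Suppose that some class in $H^1(\Sigma;\IF_2)$ is non-zero on $\ell$ and vanishes on the closed curves among $c,d$. Then $M_\Gamma$ is defined, lies in $D\cW_\ff(\Sigma)$, and has class $c+d$ in $K_0$.
\end{lem}
\begin{proof}
In the associated double covering, take the lifts of $c$ and $d$ through one point above $p$. The loop $\ell$ consists of a path in $c$ and a path in $d$ between $p$ and $q$. So the two lifts pass through different points above $q$, and they meet only once. The trace of their surgery gives an exact triangle by \cite[Theorem 4.5]{Bo}. Apply $\pi_*$ to it.
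\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\emph{The case $U\neq\emptyset$.} Let $c$ be trapped and not peripheral, with planar side $S$. Choose an arc $d$ which meets $c$ twice and divides the sealed circles in $S$ into two non-empty sets. The class dual to a path in $S$ joining these two sets satisfies the hypothesis of Lemma \ref{lem:cover}.

Cut $\Gamma=c\#_pd$ along a path that starts on its loop near $p$ and runs alongside $d$ to $U$. Each of the two resulting arcs passes through $q$ once, so it is embedded. Thus $\widetilde\Gamma$ is a boundary connected sum of lifts of two embedded arcs, and the class of $M_\Gamma$ is the sum of these arcs. So $c$ is a combination of arcs in $K_0$. Hence $G=\Theta(\Omega^0)$, and $h:G\to H$ is an isomorphism by Proposition \ref{prop:arcs}.

\medskip
\emph{Figure eights.} From now on $U=\emptyset$. Let $\Gamma$ be a circle with one double point $q$ and loops $\ell,\ell'$. Its neighbourhood is a pair of pants, whose \emph{outer} boundary runs along both loops. Let $\delta$ be an embedded path in the complement of $\Gamma$, joining the outer side of $\ell$ to the outer side of $\ell'$. Undoing a resolution along $\delta$ writes
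$$\Gamma=c\#_pd,\qquad c\sim\ell+e,\qquad d\sim\ell'-e.$$
Here $c,d$ are embedded circles meeting in $p$ and $q$, the symbol $\sim$ means homologous, and $e$ is $\delta$ closed up through $q$.

In all cases below, $c$ and $d$ are linearly independent in homology, so Lemma \ref{lem:flux} makes both exact. Also, $\ell$ is not in their span modulo $2$. By Lemma \ref{lem:cover}, the class $c+d\in K_0$ is then the same for all the paths $\delta$ that we use.

\medskip
\emph{The case $g\ge2$.} Let $c$ be trapped and not peripheral. Choose a non-separating $d$ that meets $c$ twice and divides the circles on its planar side into two non-empty sets. Then $\Gamma=c\#_pd$ has a separating loop $\ell$ around one of these sets, and a non-separating loop $\ell'$.

The part of $\Sigma$ on the outer side of $\Gamma$ has genus $g-1\ge1$. So we can choose another $\delta$ for which $e$ and $\ell'$ are independent modulo $2$ in the homology of the closed surface of genus $g$. The resulting curves $c',d'$ are non-separating, and $c=c'+d'-d$ in $K_0$. Hence $G=\Theta(\Omega^0)\cong H$ by Proposition \ref{prop:closed}.

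\medskip
\emph{Notation for $g\le1$.} The Dehn twist triangle \cite[Corollary 17.17]{Sei} gives $T_dc=c\pm(d\cdot c)\,d$ in $K_0$ for closed curves $c,d$. For separating $c$ this says $T_dc=c$. Up to boundary twists, the mapping class group is generated by twists along homologically non-trivial circles. So the class of a trapped curve, oriented as the boundary of a planar side, depends only on the set $A$ of circles on that side. Denote this class by $x_A$.

\medskip
\emph{The case $g=1$.} If $b\le2$, every trapped curve is peripheral, and $G=\Theta(\Omega^0)\cong H_1(\Sigma)$.

Let $b\ge3$. Take $\Gamma$ with $\ell$ around a single circle $i$ and with $\ell'$ non-separating. For any non-empty proper subset $C$ of the other circles, choose $\delta$ so that $e$ encloses $C$. Then $c=x_{C\cup i}$ and $d$ is non-separating. So two non-peripheral classes $x_A$ and $x_{A'}$ agree modulo $\Theta(\Omega^0)$ whenever $A\cap A'\neq\emptyset$. It follows that all of them agree modulo $\Theta(\Omega^0)$, and $G$ has $b+2$ generators.

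A trapped curve around two circles and two non-separating curves bound a pair of pants. By \eqref{eq:PH}, $h$ maps $G$ onto $H\cong\IZ^{b+2}$. So it is an isomorphism.

\medskip
\emph{The case $g=0$.} The group $G$ is generated by the $x_A$ with $2\le|A|\le b-2$, and $x_{A^c}=-x_A$. So $G=0$ for $b\le3$. For $b=4$ it has three generators, which are independent in $H_1(\Sigma)$.

Let $b\ge5$. Take $\Gamma$ with loops around disjoint non-empty sets $A$ and $B$. We find that
\begin{equation}\label{eq:planar}
x_{A\cup E}-x_{B\cup E}\quad\text{does not depend on }E,
\end{equation}
where $E$ ranges over the non-empty proper subsets of $(A\cup B)^c$.

We claim that $\epsilon_i=x_{C\cup i}-x_C$ does not depend on $C$, where $i\notin C$ and $2\le|C|\le b-3$. By \eqref{eq:planar} for $A=\{j\}$ and $B=\{k\}$, it does not change when an element $j$ of $C$ is replaced by $k$. So it depends at most on $|C|$. Next,
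$$x_{E\cup\{i,j\}}-x_{E\cup j}=(x_{E\cup\{i,j\}}-x_{E\cup k})-(x_{E\cup j}-x_{E\cup k}),$$
and by \eqref{eq:planar} both brackets are independent of $E$ for $1\le|E|\le b-4$. This proves the claim.

Consequently $x_A=\zeta+\sum_{i\in A}\epsilon_i$ for a fixed $\zeta\in G$. From $x_A+x_{A^c}=0$ we get $2\zeta+\sum_i\epsilon_i=0$, so $G$ has $b$ generators. By \eqref{eq:PH}, $h(\zeta)=z$ and $h(\epsilon_i)=-h(P_i)-z$, where $P_i$ is the $i$-th boundary circle. So $h$ maps $G$ onto $H\cong\IZ^b$, and it is an isomorphism. Together with Lemmas \ref{lem:K0h} and \ref{lem:split}, this proves Theorem \ref{thmB}. \qed

\begin{proof}[Proof of Corollary \ref{corC}]
In the cases listed first, $\cT=\cP$, so Theorems \ref{thmA} and \ref{thmB} show that $\Theta$ is injective. For a pair of pants with $s=2$, the set $\cT\setminus\cP$ has one element and the kernel is $\IZ$.

In all other cases $s\ge2$ and $b\ge3$, and a curve $c$ around two sealed circles is not parallel to the boundary. Its orbit under the mapping class group consists of infinitely many elements of $\cT\setminus\cP$, all with the same value of $h$. Their differences span a subgroup of infinite rank in $\ker\Theta$. The kernel is free because it embeds in $\bigoplus_{\cT}\IZ$.
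\end{proof}

\section{Other Brane Structures}\label{sec7}
Let $\Omega^{br}$ be the cobordism group of curves with a grading and a Pin structure, where $\Sigma$ is graded by a nowhere vanishing vector field and $L[1]=-L$. This is the setting of \cite[Theorem 5.3]{Bo}. Let $\Omega^{un}$ and $K_0^{un}$ be the groups for unoriented curves and cobordisms and for the ungraded category. This is the setting of \cite[Theorem 1.1]{Bo}.

\begin{thm}\label{thm:branes}
Let $\ff\neq\partial\Sigma$ be any closed stop.
\begin{enumerate}
\item $\Omega^{br}$ is the direct sum of $H_1(\Sigma,U)$ and the free abelian group on the pairs consisting of a class in $\cT$ of winding number zero and a Pin structure on it.
\item $\Omega^{un}\cong K_0^{un}\cong H_1(\Sigma,U;\IF_2)\oplus\bigoplus_{c\in\cP}\IF_2$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) A graded cobordism is oriented, so Theorem \ref{thmD} applies, and a cylinder identifies the Pin structures on its ends. Each cobordism used for Proposition \ref{prop:arcs} is contractible or homotopy equivalent to the closed curve that it eliminates. So the grading and the Pin structure extend over it, and that proof applies without change.

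(2) The group $\Omega^{un}$ is a quotient of $\Omega\otimes\IF_2$. Let $c$ be trapped and not peripheral. Choose an arc $d$ which meets $c$ in two points $p,q$ and divides the sealed circles on its planar side into two non-empty sets. Ignoring orientations, insert the model \eqref{eq:model} at both points, with $d=L_+$ each time. The resulting surface is embedded and homotopy equivalent to $c\cup d$, whose homology injects into $H_1(\Sigma)$. The proof of Lemma \ref{lem:fix} does not use orientations, so we get an unoriented cobordism.

The points $p$ and $q$ have opposite signs. So one resolution is the oriented one, which gives an arc with one double point. The other is the non-oriented resolution of that double point, which keeps the arc connected. Hence $c$ is a sum of two arcs in $\Omega^{un}$.

We obtain surjections
$$H_1(\Sigma,U;\IF_2)\oplus\bigoplus_{c\in\cP}\IF_2\to\Omega^{un}\to K_0^{un}.$$
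Their composition is injective by the first part of the proof of Lemma \ref{lem:K0h} and the proof of Lemma \ref{lem:split}, with dimensions modulo $2$ in place of Euler characteristics.
\end{proof}

\end{document}
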